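# Generic uniqueness of a structured matrix factorization in the underdetermined case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a factorization $Y=AB^T$ in which each of the $R$ columns of $B$ has length $N$ and is described by $l$ parameters. Domanov and De Lathauwer proved that it is generically unique if $A$ has full column rank and $R\le N-l$. We treat matrices $A$ that do not have full column rank and that may have any analytic structure. If the columns of $A$ can be divided into $h$ linearly independent sets, and if the model for $B$ passes a test that involves only $h$ columns, then $R\le N-h(l-1)-1$ is sufficient. This bound is optimal for all $h\ge2$ and $l\ge 2$. For $l=2$ we obtain a condition that applies to every individual matrix $A$ and is necessary up to the case of equality. As an application, we determine to within one how many exponential polynomials can be separated from $K$ mixtures, and we determine which rational source models admit underdetermined separation.

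## I. Introduction

### A. Underdetermined blind source separation and uniqueness

In blind source separation (BSS) one observes a $K\times N$ matrix $Y=AB^T$. The $R$ columns of $B$ are sampled source signals and $A$ is the mixing matrix. Neither factor is known, so uniqueness has to come from their structure.

Domanov and De Lathauwer [1, Theorem 1] gave a general criterion. Suppose that the admissible sources span $\mathbb C^N$ and form a scale-invariant, rationally parameterized family of dimension $l$. Then the factorization is generically unique if $A$ has full column rank and

$$R\le N-l. \tag{1}$$

The matrix $A$ may have any structure. The rank assumption makes the column space of $B$ visible in $Y$, after which the trisecant lemma identifies the sources. Later work gave an algorithm for this step [4] and analyzed the boundary case $R=N-l+1$ over the reals [3].

If $K<R$, then the column space of $B$ is no longer visible. For an *unstructured* generic $A$ the question becomes one about secant varieties. The criterion in [5] requires $N>Rl$. A combination of [6, Proposition 4.1] and [7, Theorem 1.5] gives uniqueness for

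$$R\le K\left\lfloor \frac{N}{K+l-1}\right\rfloor-1, \tag{2}$$

provided that the variety of sources is nondefective and has a nondegenerate Gauss map. Bounds for varieties with a large symmetry group are given in [8]. These results do not cover structured mixing matrices, such as Vandermonde, Toeplitz or sparse ones, because those form sets of measure zero. The condition on the Gauss map also excludes the exponential polynomials in [1], apart from single exponentials.

In this paper we extend (1) to structured matrices $A$ that do not have full column rank. Degenerate Gauss maps are allowed.

### B. Notation

The field $\mathbb F$ is $\mathbb R$ or $\mathbb C$. Spans are taken over $\mathbb C$, and $ab^T$ is written as $a\otimes b$. The submatrix of $A$ with columns indexed by $J$ is $A_J$. The Kruskal rank of $A$ is the largest $k$ such that any $k$ columns are independent. "General" means outside a proper closed algebraic subset, or analytic subset in local arguments. "Almost every" refers to Lebesgue measure.

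We use three known facts.

- *Trisecant lemma* [2, Proposition 2.6]. Let $V$ be an irreducible closed cone of dimension $l$ that spans $\mathbb C^N$. The span of $j\le N-l$ general points of $V$ meets $V$ only in the multiples of these points.
- *Edmonds' theorem* [11]. The columns of $A$ can be divided into at most $m$ independent sets if and only if $|J|\le m\operatorname{rank}A_J$ for all $J$.
- *Wronskian criterion.* On a $d$-dimensional space of analytic functions of one variable, vanishing to order $\mu$ at a general point imposes $\min(\mu,d)$ conditions. The same holds for vanishing at $\mu$ general points.

### C. Statement of the problem and organization of the paper

*The factorization.* We consider

$$Y(z)=A(\theta)B^T=\sum_{r=1}^R a_r(\theta)\otimes b(\zeta_r),\qquad z=(\theta,\zeta_1,\dots,\zeta_R), \tag{3}$$

where $\theta,\zeta_1,\dots,\zeta_R$ vary independently. The matrix $A(\theta)\in\mathbb C^{K\times R}$ is any real-analytic function on a connected open subset of a real vector space. Complex parameters are split into real and imaginary parts.

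The source model is that of [1]. Thus $b(\zeta)=\mathbf r(\mathbf f(\zeta))$ with $\zeta\in\mathbb F^n$, where $\mathbf r$ is a rational map from $\mathbb C^n$ to $\mathbb C^N$. The $n$ coordinates of $\mathbf f$ are quotients of entire functions, and the Jacobian determinant of $\mathbf f$ is not identically zero.

Let $V$ be the closure of the range of $\mathbf r$. It is an irreducible variety, and its dimension $l\ge2$ is the generic rank of the Jacobian of $\mathbf r$. We assume that $V$ spans $\mathbb C^N$; otherwise $N$ is replaced by the dimension of the span. We also assume that $V$ is invariant under scaling, as it is when the sources have unknown amplitudes.

*Generic uniqueness.* Decomposition (3) is *generically unique* if, for almost every $z$, every $\bar z$ with $Y(\bar z)=Y(z)$ yields the same $R$ terms up to order.

*Organization and results.* Section II states the main theorem and shows that its bound is optimal. Section III treats $l=2$, where a stronger conclusion holds. Section IV concerns exponential polynomials and rational functions. The main theorem is proved in Appendix A, apart from one lemma that is proved in Appendix B.

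## II. Main result

Let $V^\circ\subset V$ be a sufficiently small dense Zariski open set of smooth points. The tangent space $T_b$ at $b=\mathbf r(x)\in V^\circ$ is, for general $x$, the column space of the Jacobian of $\mathbf r$. If a linear functional $\phi$ vanishes on $T_b$, then the Hessian of $\phi\circ\mathbf r$ defines a symmetric bilinear form $H_b(\phi)$ on $T_b$. Let $L_b$ be the common kernel of these forms, and write

$$\dim L_b=l-\rho .$$

It is classical that $b\in L_b\subset V$ and that $L_b\cap V^\circ$ is the set of points of $V^\circ$ with tangent space $T_b$ [12, Chapter I]. Thus the tangent spaces form a family of dimension $\rho\le l-1$. The Gauss map is called nondegenerate if $\rho=l-1$.

**Theorem 1.** *Let $h\ge2$. Assume that*

1. *for almost every $\theta$, the columns of $A(\theta)$ can be divided into $h$ nonempty linearly independent sets;*
2. *there exist $b_1,\dots,b_h\in V^\circ$ such that the sum $T_{b_1}+\dots+T_{b_h}$ is direct, and a functional $\phi$ vanishing on this sum such that $\operatorname{rank}H_{b_1}(\phi)=\rho$;*
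3. *for general $b_1,\dots,b_h$, the only subspaces of dimension $l-\rho$ contained in $V\cap(L_{b_1}+\dots+L_{b_h})$ are $L_{b_1},\dots,L_{b_h}$;*
4. *$R\le N-h(l-1)-1$.*

*Then decomposition (3) is generically unique.*

*Proof.* The proof is in Appendix A. ∎

Some remarks on the assumptions are in order.

- For $h=1$, assumption 1 means full column rank and assumption 4 is (1). In that case assumptions 2 and 3 are not needed, by [1].
- If $A$ has Kruskal rank $k$, then assumption 1 holds with $h=\lceil R/k\rceil$. For unstructured $A$ the resulting range contains (2) and can exceed it by $K-1$. Note that (2) is derived under different hypotheses on $V$.
- Assumptions 2 and 3 do not involve $A$, $K$ or $R$. Some condition of this kind is needed, because $A=[1\ \cdots\ 1]$ with $R=h$ is allowed.
- If one finds $\operatorname{rank}H_{b_1}(\phi)=l-1$, then $L_b=\mathbb Cb$ and assumption 3 follows from the trisecant lemma. The test then consists of two rank computations at one choice of $h$ points. This is the case in which $V$ is not weakly defective at $h$ points in the sense of [2].
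- The factors cannot be allowed to share parameters. Take $R=6$, $a_r=(1,x_r,x_r^2)^T$ and $b_r=\lambda_r(1,x_r,\dots,x_r^8)^T$. Assumptions 1–4 hold with $h=2$, but $Y$ is a Hankel matrix whose 11 distinct entries depend on 12 parameters.

The next two propositions concern necessity. In both we take $\mathbb F=\mathbb C$.

**Proposition 2.** *Let $A$ have no zero column, and let $B$ have independent columns in $V^\circ$. If*

$$(l-1)|J|>(N-R)\operatorname{rank}A_J \tag{4}$$

*for some $J$, then $AB^T$ has infinitely many decompositions $\sum_{r=1}^R\bar a_r\otimes\bar b_r$ with $\bar a_r\in\mathbb C^K$ and $\bar b_r\in V$.*

*Proof.* The row space $\Pi$ of $\sum_{r\in J}a_r\otimes b_r$ has dimension $\operatorname{rank}A_J$. Move the lines $\mathbb Cb_r$, $r\in J$, inside $V$. This involves $(l-1)|J|$ parameters. The requirement that the span of all $R$ columns still contains $\Pi$ consists of $(N-R)\operatorname{rank}A_J$ equations. Hence the solution set has positive dimension at the given point. Each nearby solution yields a decomposition with $\bar A$ close to $A$. ∎

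**Proposition 3.** *Let $2\le h<R$ and $l\ge2$, and consider the following matrix, which satisfies assumption 1:*

$$A(\theta)=\begin{bmatrix}1\ \cdots\ 1&\theta^T\\ 0&I_{R-h}\end{bmatrix},\qquad \theta\in\mathbb C^{R-h}.$$

*If $R>N-h(l-1)$, then (3) is not generically unique for any source model. If $R=N-h(l-1)$, then there is a source model that satisfies assumptions 2 and 3 and for which (3) is not generically unique.*

*Proof.* The last $R-h$ rows of $Y$ are $b_{h+1},\dots,b_R$. The first row is

$$b_1+\dots+b_h+\theta_1b_{h+1}+\dots+\theta_{R-h}b_R. \tag{5}$$

This gives $N$ equations in $R+h(l-1)$ unknowns, which proves the first statement.

For the second statement, let $\mathbf f$ be the identity and let $\mathbf r$ consist of $N$ forms of one large degree in $l$ variables. The 2-jets of $\mathbf r$ at $R+1$ points of an affine chart of $\mathbb P^{l-1}$ can then be prescribed freely. Since $N>hl\ge2l$, a general $\mathbf r$ embeds $\mathbb P^{l-1}$ and satisfies assumption 2 with rank $l-1$. It therefore also satisfies assumption 3.

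Take distinct points $x_0,\dots,x_R$ in the chart. Choose a special $\mathbf r$ that has the same 1-jet at $x_0$ and $x_1$, and for which (5), as a function of $(\zeta_1,\dots,\zeta_h,\theta)$, has a nonsingular Jacobian at $(x_1,x_2,\dots,x_h,0)$. Here $\zeta_r=x_r$ for $r>h$. At $(x_0,x_2,\dots,x_h,0)$ the value of (5) is the same and the Jacobian is again nonsingular.

By the inverse function theorem, for every nearby $\mathbf r$ and all parameters near the first point, there is a second solution with $\bar\zeta_1$ near $x_0$. For general $\mathbf r$ it is a different decomposition. ∎

One might hope to replace $\lceil R/K\rceil$ by $R/K$ for unstructured $A$, as a parameter count suggests. This is false. Let

$$\mathbf r(u,w,x)=(u,w)\otimes(1,x,\dots,x^5),\qquad N=12,\quad l=3,\quad K=3,\quad R=7,$$

so that $R(l-1)<K(N-R)$. The functionals that vanish on three general tangent spaces correspond to the polynomials $(uP(x)+wQ(x))\prod_{i=1}^3(x-x_i)$ with $\deg P,\deg Q\le2$ and $u_iP(x_i)+w_iQ(x_i)=0$. They form a space of dimension 3, and a general one has Hessians of rank 2. So assumptions 2 and 3 hold with $h=3$.

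However, seven general points $(x_r,w_r/u_r)$ lie on the graph of a rational function of degree 3. Hence $b_1,\dots,b_7$ lie on a two-dimensional cone in $V$ whose span has dimension 9. Proposition 2 applies to this cone, because $7>(9-7)\cdot3$.

## III. An application in array processing

Suppose that $l=2$, so that a source is described by an amplitude and one further parameter. An example is direction finding with $N$ sensors and $K$ snapshots. There the columns of $B$ are steering vectors, and $A$ contains the signals, which may be coherent. The dimension count of Wax and Ziskind [13] concerns almost every signal matrix. The following theorem holds for each individual $A$, and it places no restriction on the competing matrix $\bar A$.

**Theorem 4.** *Let $l=2$, and let $A\in\mathbb C^{K\times R}$ satisfy*

$$|J|<(N-R)\operatorname{rank}A_J\quad\text{for all nonempty }J. \tag{6}$$

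*Then, for general $B\in V^R$, every decomposition $AB^T=\sum_{r=1}^R\bar a_r\otimes\bar b_r$ with $\bar a_r\in\mathbb C^K$ and $\bar b_r\in V$ consists of the terms $a_r\otimes b_r$.*

By Proposition 2, the non-strict version of (6) is necessary. For Kruskal rank $k$, the bound $R<kN/(k+1)$ implies (6).

*Proof.* Put $m=N-R\ge2$, and let $X$ be the projective curve of lines in $V$. The columns of any competing $\bar B$ lie in the span $C$ of a tuple $c\in X^R$ of independent points. Let $\pi:\mathbb C^N\to\mathbb C^N/C\cong\mathbb C^m$ be the projection, and put $w_r=a_r\otimes\pi b_r$. Then

$$w_1+\dots+w_R=0. \tag{7}$$

If all $w_r$ vanish, then $C$ is the column space of $B$. By the trisecant lemma each $\bar b_s$ is then a multiple of some $b_r$, and the terms coincide.

For fixed $c$, let $Z$ be an irreducible component of the set of $B\in(V^\circ)^R$ with independent columns for which (7) holds and some $w_r$ is nonzero. We show that $\dim Z\le R$, with strict inequality for general $c$. Since $c$ depends on $R$ parameters and $\dim V^R=2R$, this proves the theorem.

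(i) By (6) and Edmonds' theorem, the columns of $A$, with any one of them listed twice, can be divided into at most $m$ independent sets. Assign to these sets points of $V$ that are independent modulo $C$. The resulting $R+1$ vectors $a_r\otimes\pi b$ are independent. Hence they are also independent when the $R+1$ points are general.

Let $I$ be a maximal set of indices for which $Z\to X^I$ is dominant. When the lines $\mathbb Cb_r$ are fixed, (7) is linear in the amplitudes. Therefore, at a general point of $Z$,

$$\dim Z\le|I|+R-\operatorname{rank}[w_1\ \cdots\ w_R]\le R.$$

(ii) Suppose that $c$ is general and $\dim Z=R$. Then the independent vectors $w_r$, $r\in I$, span all the $w_s$. By (7) there is an $s\notin I$ with $w_s\ne0$. Write

$$w_s=\sum_{r\in J}\lambda_rw_r,\qquad \emptyset\ne J\subset I,\quad\lambda_r\ne0. \tag{8}$$

If $J=\{r\}$, then $a_s$ and $a_r$ are proportional, so $m\ge3$ by (6). Moreover $b_s\in C+\mathbb Cb_r$, which is the span of $R+1\le N-2$ general points. This contradicts the trisecant lemma.

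Let $|J|\ge2$. Choose local coordinates $t_r$ on $X$ and rescale each $b_r$ so that it depends on $t_r$ only. Then $t_s$ and the $\lambda_r$ are functions of the independent variables $t_r$, $r\in I$. Put $M_0=\operatorname{span}\{w_r:r\in J\}$.

For $r\in J$, the derivative $w_r'$ is not in $M_0$. Otherwise $M_0$ would not depend on $t_r$ and would contain $a_r\otimes\mathbb C^m$, contrary to (i). Differentiation of (8) gives

$$\frac{\partial t_s}{\partial t_r}\,w_s'\equiv\lambda_rw_r'\pmod{M_0}.$$

Hence $M=M_0+\mathbb Cw_r'$ is the same space for all $r\in J$. Writing $M=M_0+\mathbb Cw_{j}'$ with $j\ne r$, we see that the $t_r$-derivatives of its generators lie in $M$. So $M$ is constant, and it contains $a_r\otimes\mathbb C^m$ for all $r\in J$. This gives $m\operatorname{rank}A_J\le|J|+1$. By (8), $a_s$ lies in the column space of $A_J$. Thus $J\cup\{s\}$ violates (6). ∎

## IV. An application in deterministic signal separation

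### A. Context and contribution

Two source models are studied in detail in [1]. The first consists of the exponential polynomials

$$s(t)=\sum_{f=1}^FP_f(t)z_f^t,\qquad\deg P_f\le d_f,\qquad l=\sum_{f=1}^F(d_f+2). \tag{9}$$

The second consists of the rational functions

$$s(t)=P(t)/Q(t),\qquad\deg P\le p,\quad\deg Q\le q,\quad q\ge 1,\qquad l=p+q+1. \tag{10}$$

Both are sampled at $t=1,\dots,N$. The bounds in [1] require $K\ge R$. The underdetermined bounds of [14] and [15], as quoted in [1], are $R(l-F)\le\lfloor(N+1)/2\rfloor$ and $R\max(p,q)\le\lfloor(N+1)/2\rfloor$. They do not improve when more mixtures are available. The bounds below increase with the Kruskal rank of $A$ and reach (1) at full column rank.

### B. Separation of exponential polynomials

For model (9) the rounding in Theorem 1 can be avoided. We combine Lemma 7 from Appendix A with shift invariance, the property that also underlies spatial smoothing [16].

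**Theorem 5.** *Consider sources of the form (9). Assume that, for almost every $\theta$,*

$$(l-1)|J|\le(N-R-1)\operatorname{rank}A_J(\theta)\quad\text{for all }J \tag{11}$$

*and, if $F\ge2$, that no two columns of $A(\theta)$ are proportional. Then (3) is generically unique. In particular, for Kruskal rank $k\ge2$ it suffices that*

$$R\le\frac{k(N-1)}{k+l-1}. \tag{12}$$

*Proof.* We take $V^\circ$ such that its points have distinct nonzero bases $z_f$, degrees exactly $d_f$, and tangent space spanned by the sampled sequences $t^jz_f^t$, $0\le j\le d_f+1$. We verify the hypothesis of Lemma 7, with $\mathcal T=\mathcal T(A,B)$ as in (13).

(i) We first show that, for general $B$, deleting the last sample is injective on $\mathcal T$. Since $\dim\mathcal T\le R(K+l-1)$, it suffices that the truncated space has this dimension. By semicontinuity we may keep the spaces $T_{b_r}$ and replace each $b_r$ by the sequence $z_{r1}^t$.

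A functional on $\mathbb C^K\otimes\mathbb C^{N-1}$ corresponds to a row $\Phi(z)$ of $K$ polynomials of degree less than $N-1$. It vanishes on the truncated space if and only if $\Phi(z_{r1})=0$ and $\Phi a_r$ vanishes to order $d_f+2$ at $z_{rf}$, for all $r$ and $f$.

Write $\Phi=\Psi\prod_r(z-z_{r1})$, with $\deg\Psi<m:=N-R-1$. For each $r$ there remain $l-1$ vanishing conditions on $\Psi a_r$. By the Wronskian criterion, we may replace the multiple points one at a time by general simple points without changing the rank. The conditions then become vectors $a_r\otimes(1,z,\dots,z^{m-1})$, in which each $a_r$ occurs $l-1$ times.

By (11) and Edmonds' theorem, the repeated columns can be divided into at most $m$ independent sets. Using one value of $z$ for each set shows that the conditions are independent. The truncated space therefore has dimension $K(N-1)-Km+R(l-1)=R(K+l-1)$.

(ii) Let $AB^T=\sum_s\bar a_s\otimes\bar b_s$ with $\bar b_s\in V^\circ$ and $\bar a_s\otimes T_{\bar b_s}\subset\mathcal T$. Extend all exponential polynomials to $t\ge1$. Let $\mathcal S$ be the sum of the extended spaces $a_r\otimes T_{b_r}$ and $\bar a_s\otimes T_{\bar b_s}$. This space is shift invariant, and its restriction to $t\le N$ lies in $\mathcal T$.

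By (i), a sequence in $\mathcal S$ that vanishes for $t\le N-1$ also vanishes at $t=N$. By shifting, it vanishes identically. Hence the two decompositions have the same sum for all $t\ge1$.

(iii) The $RF$ bases $z_{rf}$ are distinct, and the second decomposition involves at most $RF$ bases. So each base occurs there exactly once, with the same vector polynomial as its coefficient. For $F=1$ the terms therefore coincide. For $F\ge2$, the vector $\bar a_s$ is proportional to $a_r$ whenever $\bar b_s$ and $b_r$ share a base. All bases of $\bar b_s$ thus come from one $b_r$, and again the terms coincide. ∎

For unstructured complex $A$, a parameter count shows that $R\le KN/(K+l-1)$ is necessary. For $2\le K\le R$, bound (12) therefore leaves at most one value of $R$ undecided. Table I gives an example.

**Table I.** Bounds on $R$ for sums of two exponentials, $N=100$ and Kruskal rank $K$.

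| $K$ | 2 | 4 | 8 | 16 | 32 |
|---|---|---|---|---|---|
| Bound in [1] | 2 | 4 | 8 | 16 | 32 |
| Bound in [14] | 25 | 25 | 25 | 25 | 25 |
| Theorem 5 | 39 | 56 | 72 | 83 | 90 |
| Necessary for unstructured $A$ | 40 | 57 | 72 | 84 | 91 |

### C. Separation of rational functions

**Theorem 6.** *Consider sources of the form (10).*

1. *If $p\ge q$, then (3) is not unique whenever $A$ has nonzero, linearly dependent columns.*
2. *If $p=q-1$, then Theorem 5 holds with $F=q$ and $l=2q$.*
3. *If $p\le q-2$, assumption 1 of Theorem 1 holds, and $R\le N-h(p+q)-1$, then (3) is generically unique.*

*Proof.* 1) Take a small vector $c\ne0$ with $Ac=0$, and add the constant $c_r$ to the $r$th source. The new sources are again of the form (10).

2) By partial fractions, $V$ is the closure of the linear combinations of $q$ vectors $((t-z)^{-1})_{t=1}^N$. After multiplication by $\prod_t(t-z)$, the entries of such a vector form a basis of the polynomials in $z$ of degree less than $N$. Thus a linear automorphism of $\mathbb C^N$ maps $V$ onto the variety of sums of $q$ exponentials. The hypothesis of Lemma 7, verified above, is invariant under such maps.

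3) We check assumptions 2 and 3 of Theorem 1. Write $Q=\prod_j(t-z_j)$. At a general $b=P/Q$ we have

$$T_b=\{M/Q^2:\deg M\le p+q\}.$$

All second derivatives of $b$ with respect to the $z_j$ and the coefficients of $P$ lie in $T_b$, except for the $\partial^2b/\partial z_j^2$. Together with $T_b$, such a derivative spans

$$T_b^{(j)}=\{M/(Q^2(t-z_j)):\deg M\le p+q+1\}.$$

Specialize the denominator of $b_i$ to $(t-y_i)^q$. Then $T_{b_i}$ becomes the span of the derivatives of orders $0,\dots,l-1$ of $y\mapsto((t-y)^{p-q})_{t=1}^N$ at $y_i$. For $T_{b_1}^{(j)}$ the order $l$ is added. The $N$ coordinate functions are linearly independent and $N>hl$. By the Wronskian criterion and semicontinuity, $T^{(j)}_{b_1}+T_{b_2}+\dots+T_{b_h}$ has dimension $hl+1$ for general $b_i$.

A general $\phi$ thus has a diagonal Hessian with $q$ nonzero entries. Since $T_b$ depends only on $Q$, we obtain assumption 2, with $\rho=q$ and $L_b=\{M/Q:\deg M\le p\}$.

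For assumption 3, let $x=\sum_iM_i/Q_i$ belong to $V\cap\sum_iL_{b_i}$. By taking limits, we find a nonzero pair $(P,Q)$ of degrees at most $(p,q)$ with $Qx=P$ at all sample points. Since $N>p+hq$, this is an identity of rational functions. So $x$ has at most $q$ poles.

Let $L\subset V\cap\sum_iL_{b_i}$ be a subspace, and let $q_i$ be the number of roots of $Q_i$ that occur as poles in $L$. A general element of $L$ has all these poles, so $\sum q_i\le q$. A nonzero projection of $L$ to $L_{b_i}$ has dimension at most $q_i-(q-p-1)$. If two or more projections are nonzero, then

$$\dim L\le q-2(q-p-1)<p+1=l-\rho .$$

This proves assumption 3. ∎

## V. Conclusion

We have extended the criterion of [1] to structured mixing matrices without full column rank, with an optimal bound on the number of sources.

Two questions are not settled here. For $l\ge3$ the competing decompositions belong to the model (3), and we do not know whether arbitrary $\bar A$ can be allowed, as in Theorem 4. We also do not know whether assumptions 2 and 3 can be replaced by the generic uniqueness of a single sum of $h$ sources. That property fails for rank-one matrices, so Theorem 1 does not improve the joint diagonalization bound of [1].

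## Appendix A. Proof of Theorem 1

The comparison of tangent spaces in Subsection A and the argument in Lemma 8 adapt ideas from [2] and [9]. In Subsection C we let the sources that belong to one independent set of columns collide along a curve. This removes $A$ from the problem. Curvilinear conditions of this kind are familiar in polynomial interpolation [10].

### A. Reduction to a condition on tangent spaces

For $B\in(V^\circ)^R$ put

$$\mathcal T(A,B)=\sum_{r=1}^R\left(\mathbb C^K\otimes b_r+a_r\otimes T_{b_r}\right). \tag{13}$$

Call $(A,B)$ *tangentially unique* if every decomposition $AB^T=\sum_{s=1}^R\bar a_s\otimes\bar b_s$ with $\bar b_s\in V^\circ$ and $\bar a_s\otimes T_{\bar b_s}\subset\mathcal T(A,B)$ consists of the terms $a_r\otimes b_r$.

**Lemma 7.** *Assume that, for almost every $\theta$, the pair $(A(\theta),B)$ is tangentially unique for general $B\in V^R$. Then (3) is generically unique.*

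*Proof.* The preimage under $b$ of a proper subvariety of $V$ lies in the zero set of a nonzero meromorphic function, so it is null in $\mathbb F^n$. The tangentially unique pairs form a constructible set. By Fubini's theorem there is a null set $\mathcal E$ of parameters $z$ outside which the pair is tangentially unique and the partial derivatives of $b$ at each $\zeta_r$ span $T_{b_r}$.

Regard $Y$ as a map between real vector spaces, and let $d$ be the maximal rank of $dY$. By analyticity and connectedness, the rank is $d$ almost everywhere. Cover the set where it is $d$ by countably many open sets $\Omega_j$ on which $Y$ is a submersion onto a $d$-dimensional submanifold $\Sigma_j$. The following sets have $d$-dimensional Hausdorff measure zero.

- The image of the set where the rank is less than $d$, by Sard's theorem [17, Theorem 3.4.3].
- The points of $\Sigma_i\cap\Sigma_j$ at which the two tangent spaces differ. Near such a point the intersection lies in a hypersurface of $\Sigma_i$.
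- The points of $\Sigma_j$ whose fiber in $\Omega_j$ meets $\mathcal E$ in a set of positive measure in that fiber, by Fubini's theorem.

For almost every $z$, we have $z\notin\mathcal E$ and $Y(z)$ avoids these sets. Every $\bar z$ with $Y(\bar z)=Y(z)$ is then a limit of points $z'\notin\mathcal E$ with $Y(z')=Y(z)$ and $\operatorname{im}dY(z')=\operatorname{im}dY(z)$.

The complex span of this image is contained in $\mathcal T(A,B)$, and it contains the spaces $a'_s\otimes T_{b'_s}$ that belong to $z'$. Hence $z'$ yields the same terms as $z$. By continuity, so does $\bar z$. ∎

### B. Tangent hyperplanes and arcs

Let $\mathcal G$ be the closure of the set of pairs $g(b)=(L_b,T_b)$, $b\in V^\circ$, in a product of Grassmannians. It is a compact irreducible variety of dimension $\rho$, and $L\subset V$ for all $(L,T)\in\mathcal G$. The map $(L,T)\mapsto L$ is injective on a dense open set whose complement has smaller dimension. Hence, for general $b$, the only pair in $\mathcal G$ with first entry $L_b$ is $g(b)$.

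**Lemma 8.** *Let $W\subset\mathbb C^N$ be a subspace such that $W+T_{b_1}+\dots+T_{b_j}$ is direct for general $b_i$. Let $\mathcal D$ be the irreducible variety of tuples $(b_1,\dots,b_j,\phi)$ for which this sum is direct and $\phi$ vanishes on it. Assume that all $H_{b_i}(\phi)$ have rank $\rho$ at a general point of $\mathcal D$. Then, at a general point of $\mathcal D$,*

$$(L,T)\in\mathcal G,\quad\phi(T)=0\quad\Longrightarrow\quad L\subset W+L_{b_1}+\dots+L_{b_j}.$$

*Proof.* The tangent vectors to $\mathcal D$ are given by $\dot\phi(W)=0$ and $\dot\phi|_{T_{b_i}}=-H_{b_i}(\phi)(\dot b_i,\cdot)$. The kernel of $H_{b_i}(\phi)$ is $L_{b_i}$. So every functional that vanishes on $W+\sum L_{b_i}$ occurs as some $\dot\phi$.

Let $\mathcal C$ be the set of pairs $(x,\psi)$ with $x\in L$ and $\psi(T)=0$ for some $(L,T)\in\mathcal G$. It is an irreducible variety, on which $\psi(x)=0$. On a dense open subset we have $T=T_x$, so $\psi(dx)=0$ and hence $(d\psi)(x)=0$. A holomorphic form that vanishes on a dense open subset of a variety also vanishes on the smooth part of every subvariety, as one sees on a resolution of singularities. Thus $(d\psi)(x)=0$ along every holomorphic map into $\mathcal C$.

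If the conclusion failed, then on some open subset of $\mathcal D$ there would be a holomorphic function $x$ with $(x,\phi)\in\mathcal C$ and $x\notin W+\sum L_{b_i}$. We would have $\dot\phi(x)=0$ for all tangent vectors, contrary to the first paragraph. ∎

An *arc* is a curve $\gamma(\tau)=\mathbf r(x(\tau))$, where $x$ is a vector polynomial of degree at most $N$. By interpolation, a general arc passes through $N$ general points of $V$. In particular it spans $\mathbb C^N$. For $k\ge1$ and $j\ge0$ put

$$S_k(\gamma)=T_{\gamma(0)}+\operatorname{span}\{\gamma^{(i)}(0):2\le i\le k\},$$

$$T^{[j]}(\gamma)=\operatorname{span}\{(\partial_\nu\mathbf r\circ x)^{(i)}(0):0\le i\le j,\ 1\le\nu\le n\}.$$

**Lemma 9.** *Let assumptions 2 and 4 of Theorem 1 hold. Let $k_1,\dots,k_h$ be positive integers that have sum $R$ and differ by at most one. For general arcs $\gamma_1,\dots,\gamma_h$, put $U=\sum_iS_{k_i}(\gamma_i)$. Then*

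1. *the sum is direct and $\dim S_{k_i}(\gamma_i)=l+k_i-1$, so $U\ne\mathbb C^N$;*
2. *$\gamma_i^{(k_i+1)}(0)\notin U$ for all $i$;*
3. *if $\rho\ge2$, then $T^{[1]}(\gamma_i)\not\subset U$ for all $i$.*

*Proof.* The proof is in Appendix B. ∎

### C. Proof of Theorem 1

Fix a matrix $A$ whose columns are divided into nonempty independent sets, indexed by $I_1,\dots,I_h$. By Lemma 7, it suffices to show that $(A,B)$ is tangentially unique for general $B$.

If $|I_i|\ge|I_j|+2$, then some column can be moved from $I_i$ to $I_j$ without losing independence. We may therefore assume that the numbers $k_i=|I_i|$ differ by at most one. Choose subspaces $E_r\ni a_r$ such that

$$\mathbb C^K=\bigoplus_{r\in I_i}E_r\qquad\text{for each }i.$$

Take general arcs $\gamma_i$, let $U$ be as in Lemma 9, and put $p_i=\gamma_i(0)$.

*1) The collision.* For small $t\in\mathbb C^R$, let $B(t)$ have the columns $b_r=\gamma_i(t_r)$, $r\in I_i$. For $r\in I_i$, let $U_r(t)$ be spanned by the following vectors:

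- the $k_i+1$ successive divided differences of $\gamma_i$ at the nodes $t_r,t_r$ and $t_s$, $s\in I_i\setminus\{r\}$;
- $l-2$ of the vectors $\partial_\nu\mathbf r(x_i(t_r))$, chosen so that at $t=0$ they complete $\gamma_i(0),\gamma_i'(0)$ to a basis of $T_{p_i}$.

These vectors are holomorphic in $t$, and at $t=0$ they form a basis of $S_{k_i}(\gamma_i)$. For distinct nodes we have $U_r(t)=T_{b_r}+\operatorname{span}\{b_s:s\in I_i\}$. By Lemma 9, the sum

$$\mathcal T_t=\bigoplus_{r=1}^RE_r\otimes U_r(t) \tag{14}$$

is direct for small $t$, depends holomorphically on $t$, and satisfies $\mathcal T_0=\mathbb C^K\otimes U$. For distinct nodes it contains $\mathcal T(A,B(t))$.

We will prove that, for general small $t$, all $a\ne0$ and all $(L,T)\in\mathcal G$,

$$a\otimes T\subset\mathcal T_t\quad\Longrightarrow\quad T=T_{b_r}\ \text{ and }\ a\in E_r\ \text{ for some }r. \tag{15}$$

By compactness, the inclusion in (15) forces $(L,T)$ to be close to the set $\mathcal G_U=\{(L,T)\in\mathcal G:T\subset U\}$ when $t$ is small.

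For a functional $\phi$ that vanishes on $U$, we can choose linear maps $\Psi_t:\mathbb C^K\otimes\mathbb C^N\to\mathbb C^K$, holomorphic in $t$, such that

$$\Psi_t(\mathcal T_t)=0,\qquad\Psi_0(a\otimes u)=\phi(u)a .$$

*2) Proof of (15) for $\rho\ge2$.* Let $\mathcal D$ be as in Lemma 8, with $W=0$ and $j=h$. The hypotheses of that lemma follow from assumption 2 by semicontinuity and symmetry.

We first show that $\phi$ can be chosen such that $(p_1,\dots,p_h,\phi)$ is general in $\mathcal D$. The tuples $(\gamma_1,\dots,\gamma_h,\phi)$ with general arcs and $\phi(U)=0$ form an irreducible variety. By Lemma 9, at a general tuple $\phi$ vanishes on none of the spaces $T^{[1]}(\gamma_i)$.

Given that $\phi(T_{p_i})=0$, the remaining equations are $\phi(\gamma_i^{(j)}(0))=0$ for $2\le j\le k_i$. The $j$th equation involves only the coefficients of $x_i$ of order less than $j$. Its derivatives with respect to the coefficients of order $j-1$ are $j!\,\phi((\partial_\nu\mathbf r\circ x_i)'(0))$, and these are not all zero. The system is thus triangular. By the implicit function theorem, it can be solved over all nearby points of $\mathcal D$. So the projection to $\mathcal D$ is dominant, as required.

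Lemma 8 and assumption 3 now give $\mathcal G_U=\{g(p_1),\dots,g(p_h)\}$. It remains to consider points $g=(L,T)$ near one $g(p_i)$, where $\mathcal G$ is smooth. Use local coordinates on $\mathcal G$ and a holomorphic basis $u_1(g),\dots,u_l(g)$ of $T$. Put

$$y(g)=\big(\phi(u_\nu(g))\big)_{\nu=1}^l,\qquad G_t(g)a=\big(\Psi_t(a\otimes u_\nu(g))\big)_{\nu=1}^l .$$

Then $G_0(g)a=a\otimes y(g)$. The differential of $y$ has the rank of $H_{p_i}(\phi)$, which is $\rho=\dim\mathcal G$. So $y$ is an immersion.

Let $a\otimes T\subset\mathcal T_t$. Write $a=\sum_{r\in I_i}\alpha_r$ with $\alpha_r\in E_r$, and put $g_r=g(b_r)$. We have $G_t(g)a=0$ and $G_t(g_r)\alpha_r=0$. The map $G_t-G_0$ has Lipschitz constant $O(|t|)$ in $g$. Subtraction therefore gives

$$0=\sum_{r\in I_i}\alpha_r\otimes\big(y(g)-y(g_r)\big)+O\Big(|t|\sum_{r\in I_i}|\alpha_r|\,|g-g_r|\Big).$$

The spaces $E_r$ are independent and $y$ is an immersion. Hence the first sum has norm at least $c\sum|\alpha_r||g-g_r|$, for a constant $c>0$. For small $t$ it follows that $g=g_r$ whenever $\alpha_r\ne0$. The points $g_r$ are distinct for general $t$, so (15) holds.

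*3) Proof of (15) for $\rho=1$.* Now $\mathcal G$ is a curve and $\mathcal G_U$ is finite. By Lemma 9 we can choose $\phi$ with $\phi(\gamma_i^{(k_i+1)}(0))\ne0$ for all $i$.

A point of $\mathcal G$ near $g(p_i)$ has the form $g(\gamma_i(\tau_0))$ with $\tau_0$ small. Write $a=\sum_{r\in I_i}\alpha_r$ as before. Newton's interpolation formula, applied to each $\alpha_r$, gives

$$\Psi_t(a\otimes\gamma_i(\tau))=M(\tau,t)\prod_{s\in I_i}(\tau-t_s)\sum_{r\in I_i}(\tau-t_r)\alpha_r .$$

Here $M$ is a holomorphic $K\times K$ matrix, and $M(0,0)$ is $\phi(\gamma_i^{(k_i+1)}(0))/(k_i+1)!$ times the identity. If $a\otimes T_{\gamma_i(\tau_0)}\subset\mathcal T_t$, then the left side has a double zero at $\tau_0$. For distinct nodes this forces $\tau_0=t_r$ whenever $\alpha_r\ne0$. So (15) holds near $g(p_i)$.

Let $(L^0,T^0)\in\mathcal G_U$ be different from all $g(p_i)$. Consider the small $t$ for which the inclusion in (15) has a solution near $(L^0,T^0)$. By the proper mapping theorem they form an analytic set. We must show that it is not a full neighborhood of $0$. Suppose that it is.

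Fix $i$. Take $t_r=0$ for $r\notin I_i$, and take the other $t_r$ general. With $W=\sum_{j\ne i}S_{k_j}(\gamma_j)$ we have

$$\mathcal T_t=\bigoplus_{r\in I_i}E_r\otimes\big(W+U_r(t)\big).$$

A solution therefore satisfies $T\subset W+T_{b_r}+\operatorname{span}\{b_s:s\in I_i\}$ for some $r\in I_i$.

Lemma 8 applies to $W$ and one point, because $\gamma_i''(0)\notin W\oplus T_{p_i}$ by Lemma 9. The functionals that vanish on $W+T_{b_r}$ form a space of dimension at least $k_i$. In any space of functionals of dimension at least two, the hyperplane $\{\psi:\psi(b)=0\}$ varies with $b\in V$, since $V$ spans $\mathbb C^N$. These hyperplanes thus cover a dense set.

Applying this observation $k_i-1$ times, we find a functional that vanishes at the other $b_s$ and is general in the sense of Lemma 8. It vanishes on $T$, so $L\subset W+L_{b_r}$. Letting $t\to0$, we obtain

$$L^0\subset L_{p_i}+\sum_{j\ne i}S_{k_j}(\gamma_j).$$

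This holds for every $i$, and the sum defining $U$ is direct. Hence $L^0\subset\sum_iL_{p_i}$. By assumption 3, $(L^0,T^0)$ is one of the $g(p_i)$, a contradiction. This proves (15).

*4) Conclusion.* For general small $t$, consider a decomposition of $AB(t)^T$ as in the definition of tangential uniqueness. By (15), each of its nonzero terms lies in one summand of (14). The matrix $AB(t)^T$ has the nonzero component $a_r\otimes b_r$ in each of the $R$ summands. Every summand therefore contains exactly one term, and this term is $a_r\otimes b_r$. So $(A,B(t))$ is tangentially unique.

The matrices $B$ for which $(A,B)$ is not tangentially unique form a constructible set. If it were dense in $V^R$, it would contain a nonempty Zariski open set. It would then contain $B(t)$ for general arcs and general $t$, which we have just excluded. ∎

## Appendix B. Proof of Lemma 9

We work on dense open sets of arcs on which all subspaces involved have constant dimension. Write $T=T_{\gamma(0)}$. Call a subspace *stationary* under a variation of the arc if the derivatives of a spanning set lie in the subspace. The derivative of every vector function with values in the subspace then lies in it as well. We use two kinds of variation.

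- A *variation of order* $j\ge1$ replaces $x(\tau)$ by $x(\tau)+\varepsilon\tau^je_\nu$. It fixes $T$, and it fixes $T^{[1]}$ if $j\ge2$. The derivative of $\gamma^{(k)}(0)$ is zero for $k<j$, and it is a nonzero multiple of $(\partial_\nu\mathbf r\circ x)^{(k-j)}(0)$ for $k\ge j$.
- The *shift* replaces $x(\tau)$ by $x(\tau+\varepsilon)$. Suppose that a subspace contains $\gamma(0)$ and is stationary under the shift for general arcs. Then it contains the whole arc, so it equals $\mathbb C^N$.

Let $W$ be a fixed subspace and let $\gamma$ be a general arc.

*Claim (a). If $\gamma^{(k+1)}(0)\in W+S_k$, then $W+S_k=\mathbb C^N$.*

The space $W+S_k$ is stationary under variations of order $k$. Differentiating $\gamma^{(k+1)}(0)$ shows that it contains $T^{[1]}$. It is therefore stationary under the shift, which proves (a).

*Claim (b). Suppose that, at a general point, some functional vanishing on $W+T$ has a Hessian of rank at least two. If $T^{[1]}\subset W+S_k\ne\mathbb C^N$, then $k=3$ and $W+S_3$ is a hyperplane.*

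Let $j$ be minimal with $T^{[1]}\subset S:=W+S_{j+1}$. Then $1\le j<k$, and minimality gives

$$S=W+S_j+T^{[1]}. \tag{16}$$

Suppose that $j\ge3$. By (16), $S$ is stationary under variations of order $j-1$. Differentiating $\gamma^{(j+1)}(0)$ gives $T^{[2]}\subset S$. By (16) again, $S$ is stationary under the shift. This is impossible, so $j\le2$.

For $j\le2$ we have $S=W+T^{[1]}$, and $\dim S/(W+T)=j$ by (a). Let $O$ be the span of $W$ and the first and second partial derivatives of $\mathbf r$ at $x(0)$. If $O$ contains all third derivatives, then it is stationary under the shift and equals $\mathbb C^N$.

The values of the quadratic map $v\mapsto d^2\mathbf r(v,v)$ span $O/(W+T)$. Its differential at $v=x'(0)$ has image $S/(W+T)$, so its generic rank is $j$. Restriction to a general $j$-dimensional subspace thus does not change the closure of its image. It follows that

$$\dim O/(W+T)\le j(j+1)/2. \tag{17}$$

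Suppose that $j=1$. Then $O=S$, and the Hessians of the functionals that vanish on $W+T$ are multiples of one quadratic form $q$ of rank at least two. Let $\psi$ be a functional that vanishes on $O$ and depends holomorphically on $x(0)$. Differentiation shows that $\partial_\nu\psi$ vanishes on $W+T$ and that

$$\psi(d^3\mathbf r)(e_\nu,\cdot,\cdot)=-(\partial_\nu\psi)(d^2\mathbf r).$$

So all partial derivatives of the cubic form $\psi(d^3\mathbf r)$ are multiples of $q$. A nonzero cubic with proportional partial derivatives is the cube of a linear form, and its derivatives have rank at most one. Hence $\psi(d^3\mathbf r)=0$. This gives $S=O=\mathbb C^N$, a contradiction.

Thus $j=2$. Then $\gamma'''(0)\in S\subset O$ for general arcs. By polarization $O$ contains all third derivatives, so $O=\mathbb C^N$. By (17), $S=W+S_3$ is a hyperplane. Finally, (a) excludes $k\ge4$. This proves (b).

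We now prove the lemma. By assumption 2, the sum of the spaces $T_{\gamma_i(0)}$ is direct. Add the vectors $\gamma_i^{(j)}(0)$ one at a time, in increasing order of $j$ for each $i$. By (a), each vector increases the dimension until $\mathbb C^N$ is reached. Since $R+h(l-1)<N$, statements 1 and 2 follow.

For statement 3, suppose that $T^{[1]}(\gamma_1)\subset U$. Put

$$W=\sum_{i\ge2}T_{\gamma_i(0)},\qquad U_0=W+S_{k_1}(\gamma_1),\qquad e=\sum_{i\ge2}(k_i-1).$$

Applying (a) to the arcs $\gamma_2,\dots,\gamma_h$ gives

$$\dim\big(U+T^{[1]}(\gamma_1)\big)=\min\Big(N,\ \dim\big(U_0+T^{[1]}(\gamma_1)\big)+e\Big).$$

The left side equals $\dim U=\dim U_0+e<N$. Hence $T^{[1]}(\gamma_1)\subset U_0$. By assumption 2 and (b), $k_1=3$ and $U_0$ is a hyperplane, so $e=0$. But $h\ge2$ and $k_2\ge k_1-1=2$ give $e\ge1$. This contradiction completes the proof. ∎
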